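\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\splf}{splf}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Cy}{\mathrm{Z}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calW}{\mathcal{W}}
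\newcommand{\p}{\mathfrak{p}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gorenstein dimensions and change of base over arbitrary rings]
{Gorenstein dimensions and faithfully flat change of base over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $R\to S$ be a faithfully flat homomorphism of arbitrary rings.
  We show that base change to $S$ preserves the Gorenstein flat
  dimension of every complex. For every $R$-complex $N$, we show that
  the Gorenstein injective dimension of $\RHom_R(S,N)$ over $S$ equals
  that of the $S$-cellular approximation of $N$ over $R$. Hence co-base
  change preserves the Gorenstein injective dimension of all complexes
  exactly when $S$ generates the derived category of $R$. This is the
  case if $R$ is commutative noetherian, and also if all flat
  $R$-modules have finite projective dimension. In particular, we solve
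  a problem posed by Christensen, K\"oksal, and Liang.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Gorenstein homological dimensions were extended to unbounded
complexes by Veliche \cite{Ve}, Asadollahi and Salarian \cite{AS},
Iacob \cite{Ia}, and Christensen, K\"oksal, and Liang \cite{CKL}. The
last of these papers, which builds on \cite{CSW,LR}, studies the passage
from a commutative ring $R$ to a faithfully flat $R$-algebra $S$. It
proves that the Gorenstein flat dimension is preserved if $R$ is
coherent and $S$ is left GF-closed. It also proves that the Gorenstein
injective dimension of a complex $N$ is preserved under three
assumptions: $R$ is noetherian, the supremum $\splf R$ of the projective
dimensions of flat $R$-modules is finite, and $\HH^i(N)=0$ for $i\gg0$.
\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} have since shown that
all rings are GF-closed.

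Here we determine what happens when all the remaining hypotheses,
including commutativity, are dropped. We call a ring homomorphism
$R\to S$ \emph{faithfully flat} if it makes $S$ a faithfully flat
$R$-module on both sides. On the flat side no hypothesis is needed.

\begin{thm}\label{thm:A}
  Let $R\to S$ be a faithfully flat ring homomorphism. Every
  $R$-complex $M$ satisfies
  \[
    \Gfd_R M \;=\; \Gfd_S(S\otimes_R M)\,.
  \]
\end{thm}

\noindent
This is contained in Theorem~\ref{thm:gfd}.

On the injective side the corresponding equality cannot always hold: Dai
and Hu \cite{DH} recently found a faithfully flat extension of non-zero
commutative rings with $\RHom_R(S,R)=0$. We show that the failure of
$\RHom_R(S,-)$ to detect acyclicity is the only obstruction, and we give
a formula that is always valid. Let $\Loc(S)$ be the localizing
subcategory of the derived category $\D(R)$ generated by $S$, and let
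$\Cell_S$ be the right adjoint of its inclusion; see \ref{loc}.

\begin{thm}\label{thm:B}
  Let $R\to S$ be a faithfully flat ring homomorphism. Every
  $R$-complex $N$ satisfies
  \[
    \Gid_S\RHom_R(S,N) \;=\; \Gid_R(\Cell_S N)\,.
  \]
  The equality $\Gid_S\RHom_R(S,N)=\Gid_R N$ holds for all
  $R$-complexes $N$ if and only if $\Loc(S)=\D(R)$. In particular, it
  holds for all $N$ if $R$ is commutative noetherian, and it holds for
  all $N$ if $\splf R$ is finite.
\end{thm}

\noindent
See Theorem~\ref{thm:gid}, Corollary~\ref{cor:gid}, and
Proposition~\ref{prp:gen}. Thus either one of the two conditions on $R$
in \cite[thm.~1.2]{CKL} suffices by itself, and the condition on $N$ is
superfluous. Removing the latter is the problem posed in
\cite[sec.~7]{CKL}.

The model for that problem is a theorem of Christensen and Iyengar
\cite[cor.~3.1]{CI} on injective dimension, in which $S$ is replaced by
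a module. Its Gorenstein counterpart also holds in full; this is
Theorem~\ref{thm:module}.

\begin{thm}\label{thm:C}
  Let $R$ be a commutative noetherian ring and $Q$ a faithfully flat
  $R$-module. Every $R$-complex $N$ satisfies
  $\Gid_R\RHom_R(Q,N)=\Gid_R N$.
\end{thm}

Theorem~\ref{thm:B} rests on the next result, part of
Theorem~\ref{thm:ginj}. It was obtained in \cite[thm.~1.3]{CKL} for
algebras over commutative noetherian rings.

\begin{thm}\label{thm:D}
  Let $R\to S$ be a faithfully flat ring homomorphism. The Gorenstein
  injective $R$-modules are precisely the cotorsion $R$-modules $N$ for
  which $\Hom_R(S,N)$ is Gorenstein injective over $S$.
\end{thm}

Section 2 collects the results that we quote. Sections 3--5 treat the
Gorenstein injective dimension and Section 6 the Gorenstein flat
dimension. In Section 7 we show that Theorem~\ref{thm:D} becomes false
if the word ``Gorenstein'' is deleted, and that Theorem~\ref{thm:A} has
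no Gorenstein projective version.

\section{Complexes and Gorenstein dimensions}

\noindent
Rings are associative with identity, modules are left modules, and
$R^\circ$ is the opposite ring of $R$. For a complex $X$ we write
$\Cy^n(X)$ for the cycles in cohomological degree $n$ and $\Co_n(X)$ for
the cokernel of $X_{n+1}\to X_n$. Other notation, including
semi-injective resolutions and semi-flat replacements, is as in
\cite{CKL}, whose statements we cite by their numbers in the arXiv
version. To say that $S$ is an \emph{$R$-algebra} means that $R$ is
commutative and maps to the center of $S$.

\begin{ipg}\label{ff}
  Let $R\to S$ be faithfully flat. Equivalently, the map is injective
  and $S/R$ is flat on both sides. Then every $R$-module $M$ embeds in
  $S\otimes_RM$ with cokernel $(S/R)\otimes_RM$. Flat $S$-modules are
  flat over $R$, and injective $S$-modules are injective over $R$. For
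  an $R$-module or $R$-complex $N$ we set
  \[
    TN=\Hom_R(S,N)
  \]
  and let $\eps\colon TN\to N$ be evaluation at $1$. If $I$ is an
  injective $R$-module, then $TI$ is an injective $S$-module, and $\eps$
  is surjective with injective kernel $\Hom_R(S/R,I)$. So $I$ is a
  direct summand of $TI$ over $R$. The same remarks apply to
  $R^\circ\to S^\circ$.
\end{ipg}

\begin{ipg}\label{cot}
  An $R$-module $X$ is \emph{cotorsion} if $\Ext^i_R(F,X)=0$ for all
  flat $R$-modules $F$ and all $i>0$; it is enough to check $i=1$. Let
  $R\to S$ be faithfully flat and $F$ a flat $R$-module. If $X$ is
  cotorsion and $B$ is one of the bimodules $S$ and $S/R$, then
  $\Ext^1_R(F,\Hom_R(B,X))\cong\Ext^1_R(B\otimes_RF,X)=0$, so
  $\Hom_R(B,X)$ is cotorsion. For an $S$-module $Y$ one has
  $\Ext^1_R(F,Y)\cong\Ext^1_S(S\otimes_RF,Y)$, so cotorsion $S$-modules
  are cotorsion over $R$.
\end{ipg}

\begin{ipg}\label{bce}
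  Bazzoni, Cort\'es-Izurdiaga, and Estrada \cite[thm.~1.3]{BCE} prove
  that, over any ring, \emph{the cycles of an acyclic complex of
  cotorsion modules are cotorsion.} For complexes of injective modules
  this is due to \v{S}\v{t}ov\'{\i}\v{c}ek \cite[cor.~5.9]{St}. It
  follows that for a flat module $F$ the functor $\Hom_R(F,-)$ preserves
  acyclicity of complexes of cotorsion modules. Applying this to the
  cone of a semi-injective resolution, one sees that $\Hom_R(F,C)$
  represents $\RHom_R(F,C)$ for every complex $C$ of cotorsion modules.
\end{ipg}

\begin{ipg}\label{gmod}
  A module is \emph{Gorenstein injective} (G-injective) if it is a
  module of cycles in an acyclic complex $U$ of injective modules such
  that $\Hom_R(I,U)$ is acyclic for all injective $I$. Such modules are
  cotorsion by \ref{bce}. A module is \emph{Gorenstein flat} (G-flat) if
  it is a module of cycles in an acyclic complex $F$ of flat modules
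  such that $I\otimes_RF$ is acyclic for all injective $R^\circ$-modules
  $I$. Over any ring both classes are closed under extensions, by
  \cite[thm.~2.6]{Ho} and \cite[cor.~4.12]{SS} respectively.

  Let $\calC$ be a class of $R$-modules. Splicing short exact sequences
  with an injective or a projective resolution gives the following
  criteria.
  \begin{enumerate}
  \item[(a)] Suppose that every $N\in\calC$ has $\Ext_R^{>0}(I,N)=0$ for
    all injective $I$ and fits in an exact sequence $0\to K\to U\to
    N\to0$ with $U$ injective and $K\in\calC$. Then all modules in
    $\calC$ are G-injective.
  \item[(b)] Suppose that every $M\in\calC$ has $\Tor^R_{>0}(I,M)=0$ for
    all injective $R^\circ$-modules $I$ and fits in an exact sequence
    $0\to M\to F\to C\to0$ with $F$ flat and $C\in\calC$. Then all
    modules in $\calC$ are G-flat.
  \end{enumerate}
\end{ipg}

\begin{ipg}\label{dim}
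  The Gorenstein dimensions of complexes are those of \cite{CKL}. They
  take values in $\mathbb{Z}\cup\{\pm\infty\}$ and are determined by the
  following statements for $g\in\mathbb{Z}$.
  \begin{enumerate}
  \item[(a)] $\Gid_RN\le g$ if and only if $\HH^i(N)=0$ for $i>g$ and
    $\Cy^g(I)$ is G-injective for some, equivalently every,
    semi-injective resolution $I$ of $N$.
  \item[(b)] $\Gfd_RM\le g$ if and only if $\HH_i(M)=0$ for $i>g$ and
    $\Co_g(F)$ is G-flat for some, equivalently every, semi-flat
    replacement $F$ of $M$.
  \end{enumerate}
  Part (a) is \cite[prop.~3.6]{CKL}. Part (b) is \cite[props.~5.7 and
  5.12]{CKL}, as G-flat modules are closed under extensions. The value
  $-\infty$ occurs only for acyclic complexes.

  If $I$ is a semi-injective resolution of $N$ and $\HH^i(N)=0$ for
  $i>g$, then the part of $I$ in degrees $\ge g$ is an injective
  resolution of $\Cy^g(I)$. Hence, for every module $W$,
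  \begin{equation}\label{eq:shift}
    \Ext_R^{g+j}(W,N)\cong\Ext_R^j(W,\Cy^g(I))\quad\text{for } j>0\,.
  \end{equation}
\end{ipg}

\section{Descent of Gorenstein injective modules}

\noindent
We first remove the noetherian hypothesis from one implication in
\cite[prop.~4.7]{CKL}.

\begin{lem}\label{lem:homflat}
  Let $R$ be commutative. If $F$ is a flat $R$-module and $G$ is a
  Gorenstein injective $R$-module, then $\Hom_R(F,G)$ is Gorenstein
  injective.
\end{lem}

\begin{proof}
  Write $G=\Cy^0(U)$ with $U$ as in \ref{gmod}. The complex
  $\Hom_R(F,U)$ consists of injective modules, it is acyclic by
  \ref{bce}, and $\Hom_R(F,G)$ is its module of cycles in degree $0$.
  Let $I$ be injective. For every flat module $F'$ one has
  \[
    \Ext^1_R(F',\Hom_R(I,U^n))\cong\Hom_R(\Tor_1^R(F',I),U^n)=0\,,
  \]
  so $\Hom_R(I,U)$ is an acyclic complex of cotorsion modules. By
  \ref{bce}, the complex
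  $\Hom_R(I,\Hom_R(F,U))\cong\Hom_R(F,\Hom_R(I,U))$ is acyclic.
\end{proof}

\begin{thm}\label{thm:ginj}
  Let $R\to S$ be faithfully flat. For an $R$-module $N$, conditions
  {\rm(i)} and {\rm(ii)} are equivalent. If $S$ is an $R$-algebra, then
  all three conditions are equivalent.
  \begin{enumerate}
  \item[(i)] $N$ is Gorenstein injective.
  \item[(ii)] $N$ is cotorsion and $\Hom_R(S,N)$ is Gorenstein injective
    over $S$.
  \item[(iii)] $N$ is cotorsion and $\Hom_R(S,N)$ is Gorenstein
    injective over $R$.
  \end{enumerate}
\end{thm}

\begin{proof}
  G-injective modules are cotorsion. Therefore (i) implies (ii) by
  \cite[lem.~3.4]{CKL}, which says that $T$ takes G-injective
  $R$-modules to G-injective $S$-modules, and (i) implies (iii) by
  Lemma~\ref{lem:homflat}.

  The two converses share a construction. Let $N$ be cotorsion and let
  \begin{equation}\label{eq:pi}
    0\lra G\lra U\xrightarrow{\ \pi\ } TN\lra 0
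  \end{equation}
  be an exact sequence of $R$-modules with $U$ injective and $G$
  cotorsion. Since $\Ext^1_R(S/R,N)=0$, the map $\eps\colon TN\to N$ is
  surjective, and its kernel is $\Hom_R(S/R,N)$. With $K$ the kernel of
  $\eps\pi$, we get exact sequences
  \begin{gather}
    0\lra K\lra U\xrightarrow{\ \eps\pi\ } N\lra 0\,,\label{eq:K1}\\
    0\lra G\lra K\lra \Hom_R(S/R,N)\lra 0\,.\label{eq:K2}
  \end{gather}
  By \ref{cot} and \eqref{eq:K2}, the module $K$ is cotorsion.

  (ii)$\Rightarrow$(i): We apply \ref{gmod}(a) to the class of modules
  that satisfy (ii). Let $N$ be such a module and $I$ an injective
  $R$-module. As $\Ext_R^{>0}(S,N)=0$, adjunction yields
  \[
    \Ext^i_R(TI,N)\cong\Ext^i_S(TI,TN)=0\quad\text{for } i>0\,.
  \]
  By \ref{ff} it follows that $\Ext_R^{>0}(I,N)=0$.

  Choose \eqref{eq:pi} to be a sequence of $S$-modules with $U$
  injective and $G$ G-injective over $S$. Over $R$, the module $U$ is
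  then injective and $G$ is cotorsion, so the construction applies. It
  remains to show that $TK$ is G-injective over $S$. Define
  $\eta\colon U\to TU$ by $\eta(u)(s)=su$. This is an injective
  $S$-linear map between injective $S$-modules, so $\Coker\eta$ is
  injective. The $S$-linearity of $\pi$ gives
  $\eps\pi(su)=\pi(u)(s)$, that is, $T(\eps\pi)\circ\eta=\pi$. Thus
  $\eta$ induces a morphism from \eqref{eq:pi} to the exact sequence
  $0\to TK\to TU\to TN\to0$ that is the identity on $TN$. The Snake
  Lemma yields an exact sequence of $S$-modules
  \[
    0\lra G\lra TK\lra\Coker\eta\lra0\,.
  \]
  Its outer terms are G-injective, and hence so is $TK$.

  (iii)$\Rightarrow$(i): We apply \ref{gmod}(a) to the class of modules
  that satisfy (iii). Let $N$ be such a module. An injective $R$-module
  $I$ is a submodule, hence a summand, of $S\otimes_RI$, and
  $\Ext^i_R(S\otimes_RI,N)\cong\Ext^i_R(I,TN)=0$ for $i>0$. So
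  $\Ext_R^{>0}(I,N)=0$. Choose \eqref{eq:pi} with $G$ G-injective over
  $R$. Since $G$ is cotorsion, applying $T$ to \eqref{eq:K2} gives an
  exact sequence
  \[
    0\lra \Hom_R(S,G)\lra TK\lra\Hom_R(S/R,TN)\lra0\,.
  \]
  Its outer terms are G-injective by Lemma~\ref{lem:homflat}, so $K$
  satisfies (iii).
\end{proof}

\begin{rmk}
  The plan of this proof, which is to show that $K$ inherits the
  properties of $N$, comes from \cite[thm.~4.5]{CKL}. There $K$ is the
  kernel of an injective precover, and the existence of precovers is the
  reason why $R$ is assumed to be noetherian. The map $\eps\pi$ is
  available over every ring.
\end{rmk}

\section{Co-base change for unbounded complexes}

\noindent
In this section $R\to S$ is a faithfully flat ring homomorphism.

\begin{ipg}\label{loc}
  Let $\Loc(S)$ be the smallest full triangulated subcategory of $\D(R)$
  that contains $S$ and is closed under isomorphisms and coproducts. It
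  is closed under direct summands. Its inclusion in $\D(R)$ has a right
  adjoint $\Cell_S$; see \cite{AJS}. The counit $\Cell_SN\to N$ is
  characterized, up to isomorphism, as the morphism $C\to N$ with
  $C\in\Loc(S)$ that induces an isomorphism
  $\RHom_R(S,C)\simeq\RHom_R(S,N)$. Consequently, $\Loc(S)=\D(R)$ holds
  if and only if every complex $N$ with $\RHom_R(S,N)$ acyclic is itself
  acyclic. In that case we say that $S$ \emph{generates}.
\end{ipg}

\begin{lem}\label{lem:loc}
  The following belong to $\Loc(S)$.
  \begin{enumerate}
  \item[(a)] Every complex $C$ with $C^n\in\Loc(S)$ for all $n$ and
    $C^n=0$ for $n\gg0$.
  \item[(b)] Every $S$-module, viewed as an $R$-module.
  \item[(c)] Every $R$-complex $N$ with $\Gid_RN<\infty$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a): The subcomplexes $C^{\ge -m}$ are bounded, so they lie in
  $\Loc(S)$. There is an exact sequence
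  $0\to\bigoplus_m C^{\ge-m}\to\bigoplus_m C^{\ge-m}\to C\to0$.

  (b): Apply (a) to a free resolution over $S$.

  (c): Injective $R$-modules lie in $\Loc(S)$ by (b) and \ref{ff}. A
  G-injective module has a left resolution by injective modules, so it
  lies in $\Loc(S)$ by (a). Finally, by \ref{dim}(a), the complex $N$ is
  isomorphic in $\D(R)$ to a complex $\cdots\to I^{g-1}\to Z\to0$ with
  each $I^n$ injective and $Z$ G-injective. Apply (a) once more.
\end{proof}

Theorem~\ref{thm:ginj} applies only to cotorsion modules, and nothing
forces the cycles in a resolution of $N$ to be cotorsion. The next lemma
uses the Amitsur complex to get around this.

\begin{lem}\label{lem:amitsur}
  Let $X$ be an $R$-complex with $X^n=0$ for $n>g$ and such that $TX^n$
  is a cotorsion $R$-module for every $n$. There is a morphism of
  $R$-complexes $C\to X$ with the following properties.
  \begin{enumerate}
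  \item[(1)] Each $C^n$ is cotorsion, and $C^n=0$ for $n>g$.
  \item[(2)] $C$ belongs to $\Loc(S)$.
  \item[(3)] The induced morphism $TC\to TX$ is a quasi-isomorphism.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $A$ be the complex of $R$-bimodules with
  $A^p=S^{\otimes_R(p+1)}$ for $p\ge0$, with $A^p=0$ for $p<0$, and with
  differential
  \[
    s_0\otimes\dots\otimes s_p\longmapsto\sum_{i=0}^{p+1}(-1)^i\,
    s_0\otimes\dots\otimes s_{i-1}\otimes1\otimes s_i\otimes\dots\otimes s_p\,.
  \]
  The map $R\to S$ defines a morphism $R\to A$. Set $C=\Hom_R(A,X)$ and
  let $C\to\Hom_R(R,X)=X$ be the induced morphism. By adjunction,
  \[
    C^n=\prod_{p\ge0}\Hom_R(A^p,X^{n+p})\cong\bigoplus_{p=0}^{g-n}T^{p+1}X^{n+p}\,.
  \]
  The sum is finite, and it is empty for $n>g$. Each summand
  $T^{p}(TX^{n+p})$ is cotorsion by the hypothesis and \ref{cot}, which
  proves (1). Each summand is also an $S$-module, so (2) follows from
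  Lemma~\ref{lem:loc}.

  The augmented complex $0\to S\to A^0\otimes_RS\to
  A^1\otimes_RS\to\cdots$ is contractible as a complex of $R$-modules. A
  contraction is given by
  \[
    (s_0\otimes\dots\otimes s_p)\otimes s\longmapsto
    (-1)^p(s_0\otimes\dots\otimes s_{p-1})\otimes s_ps\,.
  \]
  So $S\to A\otimes_RS$ is a homotopy equivalence. Hence so is the map
  $TC\cong\Hom_R(A\otimes_RS,X)\to\Hom_R(S,X)=TX$, and (3) follows.
\end{proof}

\begin{thm}\label{thm:gid}
  Every $R$-complex $N$ satisfies
  \[
    \Gid_S\RHom_R(S,N)\;=\;\Gid_R(\Cell_SN)\,.
  \]
  If $S$ is an $R$-algebra, then this quantity also equals
  $\Gid_R\RHom_R(S,N)$.
\end{thm}

\begin{proof}
  Let $\Lambda$ denote $S$ or, in the case of an algebra, either one of
  $S$ and $R$. If $I$ is a semi-injective $R$-complex, then $TI$ is
  semi-injective over $\Lambda$, and $\Cy^g(TI)=T\Cy^g(I)$ for every
  $g$. We also use the isomorphism
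  $\RHom_R(S,\Cell_SN)\simeq\RHom_R(S,N)$ in $\D(\Lambda)$. Fix an
  integer $g$.

  Assume that $\Gid_R(\Cell_SN)\le g$, and let $J$ be a semi-injective
  resolution of $\Cell_SN$. The module $\Cy^g(J)$ is G-injective and
  hence cotorsion, so \eqref{eq:shift} gives $\HH^i(TJ)=0$ for $i>g$. By
  Theorem~\ref{thm:ginj}, the module $T\Cy^g(J)$ is G-injective over
  $\Lambda$. Thus $\Gid_\Lambda\RHom_R(S,N)\le g$.

  Conversely, assume that $\Gid_\Lambda\RHom_R(S,N)\le g$, and let $I$
  be a semi-injective resolution of $N$. Then $\HH^i(TI)=0$ for $i>g$,
  and $T\Cy^g(I)$ is G-injective over $\Lambda$, hence cotorsion over
  $R$. Consider the subcomplex
  \[
    X=\cdots\lra I^{g-2}\lra I^{g-1}\lra\Cy^g(I)\lra0
  \]
  of $I$. The complex $TX$ is the corresponding truncation of $TI$, so
  $TX\to TI$ is a quasi-isomorphism. Moreover, $X$ satisfies the
  hypotheses of Lemma~\ref{lem:amitsur}; let $C\to X$ be the morphism
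  that it provides. The composite $C\to I$ induces a quasi-isomorphism
  $TC\to TI$. As $C$ and $I$ consist of cotorsion modules, this means by
  \ref{bce} that $\RHom_R(S,C)\to\RHom_R(S,I)$ is an isomorphism. Since
  $C$ lies in $\Loc(S)$, we conclude that $C\simeq\Cell_SN$.

  Let $C\to J$ be a semi-injective resolution. Its mapping cone is an
  acyclic complex of cotorsion modules, and it agrees with $J$ in
  degrees $\ge g$ because $C^n=0$ for $n>g$. By \ref{bce}, the module
  $\Cy^g(J)$ is cotorsion. Further, $TJ$ is a semi-injective
  $\Lambda$-complex isomorphic to $\RHom_R(S,N)$ in $\D(\Lambda)$, so
  $T\Cy^g(J)$ is G-injective over $\Lambda$ by \ref{dim}(a). Now
  Theorem~\ref{thm:ginj} shows that $\Cy^g(J)$ is G-injective. As
  $\HH^i(C)=0$ for $i>g$, we have $\Gid_RC\le g$.
\end{proof}

\begin{cor}\label{cor:gid}
  An $R$-complex $N$ satisfies
  \[
    \Gid_RN=\Gid_S\RHom_R(S,N)
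  \]
  if and only if $N$ belongs to $\Loc(S)$ or the right-hand side is
  $\infty$. The equality holds for all $R$-complexes $N$ if and only if
  $S$ generates.

  If $S$ generates, then an $R$-module $N$ is Gorenstein injective
  exactly when $\Ext_R^{>0}(S,N)=0$ and $\Hom_R(S,N)$ is Gorenstein
  injective over $S$.
\end{cor}

\begin{proof}
  If $N\in\Loc(S)$, then $\Cell_SN\simeq N$, and the equality holds by
  Theorem~\ref{thm:gid}. If $N\notin\Loc(S)$, then $\Gid_RN=\infty$ by
  Lemma~\ref{lem:loc}(c). This proves the first assertion, and it shows
  that equality always holds when $S$ generates. If $S$ does not
  generate, then there is a non-acyclic complex $N$ with $\RHom_R(S,N)$
  acyclic, and equality fails for this $N$. The last assertion is the
  case $g=0$ of \ref{dim}(a), applied to an injective resolution of $N$.
\end{proof}

\begin{prp}\label{prp:gen}
  Each of the following conditions implies that $S$ generates.
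  \begin{enumerate}
  \item[(a)] $R$ is commutative noetherian.
  \item[(b)] $\splf R$ is finite.
  \item[(c)] $R$ has cardinality less than $\aleph_\omega$.
  \item[(d)] $\Gid_RR$ is finite.
  \end{enumerate}
\end{prp}

\begin{proof}
  (a): By \cite[cor.~3.1]{CI}, over a commutative noetherian ring a
  complex $N$ is acyclic if $\RHom_R(Q,N)$ is acyclic for some
  faithfully flat module $Q$.

  (b): The argument is the usual one for descendability; see
  \cite[prop.~3.32]{Ma} and compare \cite[lem.~4.1]{CI}. Define flat
  $R$-modules by $F_0=R$ and $F_{n+1}=(S/R)\otimes_RF_n$. The exact
  sequences $0\to F_n\to S\otimes_RF_n\to F_{n+1}\to0$ yield morphisms
  $F_{n+1}\to\Sigma F_n$ in $\D(R)$ whose cones lie in $\Loc(S)$, by
  Lemma~\ref{lem:loc}(b). Hence the cone of the composite
  $F_n\to\Sigma^nR$ lies in $\Loc(S)$. For $n>\splf R$ this composite is
  zero, as $\Ext_R^n(F_n,R)=0$, and then $\Sigma^nR$ is a summand of its
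  cone. So $R\in\Loc(S)$, whence $\Loc(S)=\D(R)$.

  (c): If $|R|\le\aleph_n$, then $\splf R\le n+1$ by
  \cite[thm.~7.10]{GJ}, so (b) applies.

  (d): By Lemma~\ref{lem:loc}(c) one has $R\in\Loc(S)$.
\end{proof}

\begin{exa}\label{exa:dh}
  Dai and Hu \cite[prop.~4.3]{DH} construct, for every field $k$, a
  faithfully flat inclusion $B\to B'$ of commutative von Neumann regular
  $k$-algebras of $k$-dimension $\aleph_\omega$ with
  $\Ext^i_B(B',B)=0$ for all $i\ge0$. Take $k=\mathbb{F}_2$. Then $B$ is
  coherent of cardinality $\aleph_\omega$, and it does not lie in
  $\Loc(B')$, so
  \[
    \Gid_{B'}\RHom_B(B',B)=-\infty\quad\text{while}\quad\Gid_BB=\infty\,.
  \]
  Thus ``noetherian'' in Proposition~\ref{prp:gen}(a) cannot be weakened
  to ``coherent'', and the bound in (c) is sharp.
\end{exa}

\begin{rmk}
  For algebras over commutative rings, the equalities in
  Theorem~\ref{thm:gid}, with $N$ in place of $\Cell_SN$, are proved in
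  \cite[thm.~4.12]{CKL} when both (a) and (b) hold and $\HH^i(N)=0$ for
  $i\gg0$. Liu and Ren \cite[thm.~11]{LR} impose no bound on the
  cohomology, but they require $S$ to be finitely generated as a module
  over the noetherian ring $R$.
\end{rmk}

\section{Faithfully flat modules}

\noindent
In this section $R$ is commutative noetherian and $Q$ is a faithfully
flat $R$-module. There is no Amitsur complex for $Q$. In its place we
filter $R$ by local cohomology complexes, an idea that goes back to
Neeman \cite{Ne}, and argue as in Eklof's lemma.

\begin{lem}\label{lem:filter}
  Let $Y$ be an $R$-complex and $g$ an integer. If
  $\Ext^i_R(F\otimes_RQ,Y)=0$ for all flat $R$-modules $F$ and all
  $i>g$, then $\HH^i(Y)=0$ for all $i>g$.
\end{lem}

\begin{proof}
  We may assume that $Y$ is semi-injective. For a prime ideal $\p$, let
  $K(\p)$ be the localization at $\p$ of the \v{C}ech complex on a
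  finite set of generators of $\p$. This is a bounded complex of flat
  modules in cohomological degrees $\ge0$. It represents
  $\mathbf{R}\Gamma_\p(R_\p)$, and its cohomology modules are
  $\p$-torsion $R_\p$-modules. We claim that
  \begin{equation}\label{eq:Kp}
    \Ext^i_R(K(\p),Y)=0\quad\text{for all } i>g\,.
  \end{equation}
  The complex $K(\p)\otimes_RQ$ has a finite filtration with quotients
  $\Sigma^{-n}(F\otimes_RQ)$, where $F$ is flat and $n\ge0$. The
  hypothesis thus gives $\Ext^i_R(K(\p)\otimes_RQ,Y)=0$ for $i>g$.
  Choose a map $L\to Q_\p$ from a free $R_\p$-module that becomes
  bijective after tensoring with the residue field of $R_\p$. One has
  $L\ne0$ because $Q$ is faithfully flat. The cone of this map is a
  bounded complex of flat $R_\p$-modules. It becomes acyclic after
  tensoring with the residue field, hence with any $R_\p$-module of
  finite length, hence with any $\p$-torsion $R_\p$-module, and hence
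  with $K(\p)$. So $K(\p)\otimes_RQ$ is isomorphic in $\D(R)$ to
  $K(\p)\otimes_{R_\p}L$, which has $K(\p)$ as a summand. This proves
  \eqref{eq:Kp}.

  Enumerate the prime ideals as $(\p_\alpha)_{\alpha<\lambda}$ by
  choosing $\p_\alpha$ maximal among the primes outside
  $V_\alpha=\{\p_\beta\mid\beta<\alpha\}$. Each set $V_\alpha$ is closed
  under specialization. Let $E$ be an injective resolution of $R$, and
  let $E_\alpha$ be the subcomplex of elements whose support is
  contained in $V_\alpha$. If $E^n$ is decomposed into indecomposable
  injective modules, then $E^n_\alpha$ is the sum of those summands
  whose associated prime is in $V_\alpha$. Therefore
  $(E_\alpha)_{\alpha\le\lambda}$ is a continuous chain from $0$ to $E$,
  and localization at $\p=\p_\alpha$ induces
  \[
    E_{\alpha+1}/E_\alpha\cong\Gamma_\p(E_\p)\simeq K(\p)\,.
  \]

  Let $i>g$ and let $z$ be a cocycle of degree $i$ in $\Hom_R(E,Y)$. We
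  construct compatible elements $b_\alpha\in\Hom_R(E_\alpha,Y)$ with
  $\partial b_\alpha=z|_{E_\alpha}$. Set $b_0=0$ and take unions at
  limit ordinals. Given $b_\alpha$, extend it to a graded homomorphism
  $b'$ on $E_{\alpha+1}$; this is possible as $Y$ consists of injective
  modules. The cocycle $z|_{E_{\alpha+1}}-\partial b'$ vanishes on
  $E_\alpha$. By \eqref{eq:Kp} it equals $\partial b''$ for some $b''$
  that vanishes on $E_\alpha$. Set $b_{\alpha+1}=b'+b''$. In the end
  $z=\partial b_\lambda$, so $\HH^i(Y)\cong\HH^i(\Hom_R(E,Y))=0$.
\end{proof}

\begin{thm}\label{thm:module}
  Every $R$-complex $N$ satisfies $\Gid_R\RHom_R(Q,N)=\Gid_RN$.
\end{thm}

\begin{proof}
  Let $\calW$ be the class of modules $W$ with $\Ext_R^{>0}(W,G)=0$ for
  all G-injective modules $G$. The class $\calW$ and the G-injective
  modules form a hereditary cotorsion pair; see \cite[thm.~7.12]{Kr} or
  \cite[thm.~5.6]{SS}. In particular, a module $Z$ is G-injective if
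  $\Ext^1_R(W,Z)=0$ for all $W\in\calW$. Since $R\in\calW$, it follows
  from \ref{dim}(a) and \eqref{eq:shift} that for every complex $X$,
  \begin{equation}\label{eq:test}
    \Gid_RX\le g\iff\Ext^i_R(W,X)=0\text{ for all } W\in\calW
    \text{ and } i>g\,.
  \end{equation}
  Let $F$ be flat and $W\in\calW$. For G-injective $G$ and $i>0$,
  Lemma~\ref{lem:homflat} gives
  $\Ext^i_R(F\otimes_RW,G)\cong\Ext^i_R(W,\Hom_R(F,G))=0$. So
  $F\otimes_RW$ is in $\calW$.

  If $\Gid_RN\le g$, then for $W\in\calW$ and $i>g$ one has
  \[
    \Ext^i_R(W,\RHom_R(Q,N))\cong\Ext^i_R(Q\otimes_RW,N)=0\,,
  \]
  so $\Gid_R\RHom_R(Q,N)\le g$. Conversely, assume this last inequality.
  Let $W\in\calW$ and set $Y=\RHom_R(W,N)$. For flat $F$ and $i>g$ one
  has
  \[
    \Ext^i_R(F\otimes_RQ,Y)\cong\Ext^i_R(F\otimes_RW,\RHom_R(Q,N))=0\,.
  \]
  Lemma~\ref{lem:filter} yields $\Ext^i_R(W,N)=\HH^i(Y)=0$ for $i>g$,
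  and so $\Gid_RN\le g$ by \eqref{eq:test}.
\end{proof}

\section{Base change for unbounded complexes}

\noindent
We return to an arbitrary faithfully flat ring homomorphism $R\to S$.

\begin{prp}\label{prp:gflat}
  For an $R$-module $M$, conditions {\rm(i)} and {\rm(ii)} are
  equivalent. If $S$ is an $R$-algebra, then all three conditions are
  equivalent.
  \begin{enumerate}
  \item[(i)] $M$ is Gorenstein flat.
  \item[(ii)] $S\otimes_RM$ is Gorenstein flat over $S$.
  \item[(iii)] $S\otimes_RM$ is Gorenstein flat over $R$.
  \end{enumerate}
\end{prp}

\begin{proof}
  That (i) implies (ii) is \cite[lem.~5.3]{CKL}. Over a commutative
  ring, it is immediate from the definition that the tensor product of a
  flat module and a G-flat module is G-flat; so (i) implies (iii).

  For the converses, suppose that
  \begin{equation}\label{eq:iota}
    0\lra S\otimes_RM\xrightarrow{\ \iota\ }F\lra G\lra0
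  \end{equation}
  is an exact sequence of $R$-modules with $F$ flat. The map
  $\alpha\colon M\to F$ given by $\alpha(m)=\iota(1\otimes m)$ is
  injective by \ref{ff}. With $C=\Coker\alpha$, we get exact sequences
  \begin{gather}
    0\lra M\xrightarrow{\ \alpha\ }F\lra C\lra0\,,\label{eq:C1}\\
    0\lra (S/R)\otimes_RM\lra C\lra G\lra0\,.\label{eq:C2}
  \end{gather}

  (ii)$\Rightarrow$(i): We apply \ref{gmod}(b) to the class of modules
  that satisfy (ii). Let $M$ be such a module. By \ref{ff}, an injective
  $R^\circ$-module $I$ is a summand of the injective $S^\circ$-module
  $J=\Hom_{R^\circ}(S,I)$. For $i>0$ one has
  $\Tor^R_i(J,M)\cong\Tor^S_i(J,S\otimes_RM)=0$, so
  $\Tor^R_{>0}(I,M)=0$.

  Choose \eqref{eq:iota} to be a sequence of $S$-modules with $F$ flat
  and $G$ G-flat over $S$; then $F$ is flat over $R$. It remains to show
  that $S\otimes_RC$ is G-flat over $S$. The multiplication map
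  $\mu\colon S\otimes_RF\to F$ is a surjection of flat $S$-modules, so
  its kernel $D$ is flat. The $S$-linearity of $\iota$ gives
  $\mu\circ(S\otimes_R\alpha)=\iota$. Thus $\mu$ induces a morphism from
  the exact sequence
  \[
    0\lra S\otimes_RM\lra S\otimes_RF\lra S\otimes_RC\lra0
  \]
  to \eqref{eq:iota} that is the identity on $S\otimes_RM$. The Snake
  Lemma yields an exact sequence of $S$-modules
  \[
    0\lra D\lra S\otimes_RC\lra G\lra0\,.
  \]
  Its outer terms are G-flat, and hence so is $S\otimes_RC$.

  (iii)$\Rightarrow$(i): We apply \ref{gmod}(b) to the class of modules
  that satisfy (iii). For such a module $M$, an injective module $I$,
  and $i>0$ one has
  $S\otimes_R\Tor^R_i(I,M)\cong\Tor^R_i(I,S\otimes_RM)=0$, so
  $\Tor^R_i(I,M)=0$. Choose \eqref{eq:iota} with $G$ G-flat over $R$.
  Tensoring \eqref{eq:C2} with $S$ exhibits $S\otimes_RC$ as an
  extension of $S\otimes_RG$ by $(S/R)\otimes_R(S\otimes_RM)$. Both are
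  G-flat over $R$, so $C$ satisfies (iii).
\end{proof}

\begin{thm}\label{thm:gfd}
  Every $R$-complex $M$ satisfies
  \[
    \Gfd_RM\;=\;\Gfd_S(S\otimes_RM)\,.
  \]
  If $S$ is an $R$-algebra, then this quantity also equals
  $\Gfd_R(S\otimes_RM)$.
\end{thm}

\begin{proof}
  Let $P$ be a semi-projective resolution of $M$. Then $S\otimes_RP$ is
  a semi-flat replacement of $S\otimes_RM$ over $S$, and also over $R$
  in the case of an algebra. The module $\HH_i(S\otimes_RM)\cong
  S\otimes_R\HH_i(M)$ vanishes if and only if $\HH_i(M)$ does, and
  $\Co_g(S\otimes_RP)\cong S\otimes_R\Co_g(P)$ for every $g$. Now apply
  \ref{dim}(b) and Proposition~\ref{prp:gflat}.
\end{proof}

\begin{rmk}
  Theorem~\ref{thm:gfd} is \cite[thm.~6.7]{CKL} without the hypotheses
  that $R$ is commutative and coherent. Coherence is also assumed in the
  descent statement of Christensen, Estrada, and Thompson
  \cite[prop.~1.4]{CET}. In \cite{CKL} it provides flat preenvelopes; we
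  follow the outline of that proof with the map $\alpha$ in their place.
\end{rmk}

\section{Closing remarks}

\begin{ipg}
  Theorem~\ref{thm:D} has no counterpart for injective modules: a
  cotorsion module $N$ with $\Hom_R(S,N)$ injective need not be
  injective. Let $B\to B'$ be the extension of $\mathbb{F}_2$-algebras
  from Example~\ref{exa:dh}, and set $R=B[x]/(x^2)$ and
  $S=B'[x]/(x^2)$. Let $I$ be an injective resolution of $B$ over
  itself, and let $N=\prod_nI^n$ with $x$ acting as the differential.
  Since $N$ is injective over $B$, the middle term of the exact sequence
  \[
    0\lra N\lra\Hom_B(R,N)\lra N\lra0
  \]
  is injective over $R$; the maps are $y\mapsto(r\mapsto ry)$ and
  $f\mapsto f(x)+xf(1)$. So $N$ is cotorsion by \ref{bce}. The complex
  $\Hom_B(B',I)$ is an acyclic complex of injective $B'$-modules in
  degrees $\ge0$, hence a product of complexes $E\xrightarrow{=}E$ with
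  $E$ injective. Therefore $\Hom_R(S,N)\cong\prod_n\Hom_B(B',I^n)$ is a
  product of modules $\Hom_{B'}(S,E)$, and so it is injective over $S$.
  On an injective $R$-module the kernel and the image of $x$ coincide,
  whereas on $N$ their quotient is $B$. Thus $N$ is not injective,
  although it is Gorenstein injective by Theorem~\ref{thm:D}.
\end{ipg}

\begin{ipg}
  Theorem~\ref{thm:A} has no counterpart for Gorenstein projective
  dimension. Zhang \cite{Zh} constructs a commutative coherent ring $R$
  with a Gorenstein projective module that is not Gorenstein flat. Among
  the syzygies in its complete projective resolution there is then a
  Gorenstein projective module $M$ with $\Tor^R_1(I,M)\ne0$ for some
  injective module $I$. By coherence,
  $F=\Hom_{\mathbb{Z}}(I,\mathbb{Q}/\mathbb{Z})$ is flat, so the trivial
  extension $S=R\ltimes F$ is faithfully flat over $R$. The group
  $\Ext^1_S(S\otimes_RM,S)\cong\Ext^1_R(M,S)$ has the non-zero summand
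  $\Ext^1_R(M,F)\cong\Hom_{\mathbb{Z}}(\Tor_1^R(I,M),\mathbb{Q}/\mathbb{Z})$.
  Hence $S\otimes_RM$ is not Gorenstein projective.
\end{ipg}

\end{document}
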